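\documentclass[letterpaper,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title{A Short Proof of Exact Super-Resolution\\ for Two Interfering Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Chi proved that atomic norm minimization exactly demixes two
separated spike trains observed through mutually random low-pass point
spread functions, once the bandwidth is nearly linear in the number of
spikes. We give a short proof of their theorem with the same separation and
sample complexity. Each dual polynomial differs from its interference-free
counterpart by a polynomial with double zeros at the sources, so it is
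enough to bound the values of this difference on a grid. No derivative needs
a probabilistic estimate, and Hoeffding's inequality for matrices is the only
concentration tool. The single-channel certificate, which the earlier proof
imports from the literature, is also constructed here in full.
\end{abstract}

\section{Introduction}
A sensor often records several channels at once, each of which blurs its own
point sources in its own way. With two channels the recording is
\begin{equation}\label{model}
y(t)=\sum_{i=1}^{2}\sum_{k=1}^{K_i}a_{ik}\,g_i(t-\tau_{ik}),
\end{equation}
where $g_1,g_2$ are known band-limited point spread functions, and the
amplitudes $a_{ik}\in\mathbb C\setminus\{0\}$ and locations
$\tau_{ik}\in[0,1)$ are unknown. The channels may be depth layers in
microscopy, neurons near an electrode, or users of a wireless link. Li and
Chi \cite{LC15} proposed a convex program for inverting \eqref{model} and
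showed that it succeeds with high probability. This paper gives a simpler
proof of that guarantee.

\subsection{Related Work and Contributions}
For one channel, Cand\`es and Fernandez-Granda \cite{CF} built a dual
certificate by interpolating the signs of the amplitudes with the squared
Fej\'er kernel and its derivative. They validated it by numerical estimates
near to and far from the sources. Tang, Bhaskar, Shah and Recht \cite{TBSR}
treated random subsampling as a perturbation of that certificate. Their
method combines the matrix Bernstein, Talagrand and Hoeffding inequalities to
control the random polynomial and its derivatives, and then repeats the near
and far analysis. The proof sketched in \cite{LC15} and completed in
\cite{LC19} follows this route, with uniform estimates for the derivatives of
orders $0,1,2,3$. It is the only earlier proof of the theorem that we know.
Related certificates for other models appear in \cite{HS,FTWZ}, and a golfing
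scheme for independent measurements appears in \cite{PKP}.

We keep the coupled interpolation of \cite{LC15} and simplify its analysis in
three ways.
\begin{enumerate}
\item The perturbation vanishes to second order at the sources. One bound on
its values therefore replaces the estimates for three derivatives and the
second near and far analysis.
\item The perturbation splits into a term that is linear in the random
modulation and a term that is linear in the random signs. Both are scalar
Hoeffding sums whose variance is bounded for all locations at once. This
removes Talagrand's inequality and the estimates for random kernel vectors.
\item The Hann window has a product formula and an explicit tail, which give
a short proof for the single channel. No estimate from
\cite{LC15,CF,TBSR,LC19} is used.
\end{enumerate}

Several ingredients are borrowed. The plan of the single-channel argument,
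including its quadratic margin, is that of \cite{CF}. Applying Hoeffding's
inequality to random signs is standard \cite{CR,TBSR}. Bernstein's polynomial
inequality is used to pass from a grid to the circle in \cite{TBSR}, and to
bound Taylor remainders in \cite{TBR}. The Hann window is used for stability
bounds in super-resolution in \cite{HK}.

\subsection{Organization}
Section~\ref{sec:result} states the theorem, Section~\ref{sec:proof} proves
it, and Section~\ref{sec:conclusion} concludes. We write $j=\sqrt{-1}$,
$(\cdot)^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or
spectral norm, and $\sign(a)=a/|a|$. Distances between locations are taken
modulo $1$.

\section{Super-Resolution by Convex Demixing}\label{sec:result}
Let $c(\tau)=(e^{-j2\pi n\tau})_{|n|\le 2M}$, where $2M$ is the cut-off
frequency. After taking Fourier coefficients and dividing by those of $g_1$,
the model \eqref{model} becomes
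\[
y=x_1^\star+Gx_2^\star,\qquad
x_i^\star=\sum_{k=1}^{K_i}a_{ik}\,c(\tau_{ik}),\qquad
G=\diag(g_n)_{|n|\le 2M}.
\]
From here on, $g_n$ denotes the ratio of the $n$th Fourier coefficients of
the two point spread functions. The atomic norm $\|x\|_{\cA}$ is the infimum
of $\sum_l|b_l|$ over all decompositions $x=\sum_l b_l\,c(\theta_l)$. A
finite decomposition attains it, because the convex hull of the compact set
$\{e^{j\phi}c(\tau)\}$ is compact. The convex demixing program is
\begin{equation}\label{program}
\min_{x_1,x_2}\ \|x_1\|_{\cA}+\|x_2\|_{\cA}
\quad\text{subject to}\quad y=x_1+Gx_2 .
\end{equation}
Fix the supports $\Upsilon_i=\{\tau_{i1},\dots,\tau_{iK_i}\}$, and put
$K=K_1+K_2\ge1$. Let $\Delta$ be the least distance between two sources of
the same channel.

\begin{theorem}\label{thm}
Let $\Delta\ge1/M$ and $\eta\in(0,1)$. Suppose that the $g_n$ and the
$\sign(a_{ik})$ are mutually independent random variables of modulus one and
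mean zero. There is a numerical constant $C$ such that, if
\begin{equation}\label{bandwidth}
M\ge C K\log^2(2K/\eta),
\end{equation}
then $(x_1^\star,x_2^\star)$ is the unique solution of \eqref{program} with
probability at least $1-\eta$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{LC15}. There the $g_n$ are uniform and the
signs are symmetric, so all have mean zero. It is also assumed that $M\ge4$
and
\[
M\ge C'\max\Big\{\log^2\frac{MK}{\eta},\
\max\{K_1,K_2\}\log\frac K\eta\,\log\frac{MK}\eta\Big\}.
\]
With $C'=8C$ this implies \eqref{bandwidth}. For $K=1$ use the first term.
For $K\ge2$ use the second, together with $K\le2\max\{K_1,K_2\}$ and
$\log(2K/\eta)\le2\log(K/\eta)$. We claim no gain in rate, and we do not
optimize $C$.
\end{remark}

\section{Proof of Main Result}\label{sec:proof}
We identify a vector $z\in\mathbb C^{4M+1}$ with the polynomial
$z(\tau)=c(\tau)^*z=\sum_n z_ne^{j2\pi n\tau}$. Two general inequalities are
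used.

\noindent\textbf{Bernstein's polynomial inequality \cite{Sch}:} Every such
polynomial satisfies $\sup|z'|\le4\pi M\sup|z|$.

\noindent\textbf{Hoeffding's inequality for matrices:} Let $\xi_n$ be
independent, of modulus one and mean zero, and let $X_n$ be fixed
$d_1\times d_2$ matrices. If $\|\sum X_nX_n^*\|\le\sigma^2$ and
$\|\sum X_n^*X_n\|\le\sigma^2$, then for $t>0$
\begin{equation}\label{hoeffding}
\mathbb P\Big\{\Big\|\sum_n\xi_nX_n\Big\|\ge t\Big\}
\le(d_1+d_2)\,e^{-t^2/(8\sigma^2)} .
\end{equation}
This is \cite[Theorem~1.3]{Tropp} applied to the Hermitian matrices
$\left[\begin{smallmatrix}0&\xi_nX_n\\ \bar\xi_nX_n^*&0\end{smallmatrix}\right]$,
whose squares are deterministic.

\subsection{Optimality Conditions}
Let $B_i$ be the matrix whose $2K_i$ columns are the vectors $c(\tau_{ik})$
followed by the vectors $c'(\tau_{ik})/(4M)$. Then $B_i^*z$ lists the values
$z(\tau_{ik})$ and the scaled slopes $z'(\tau_{ik})/(4M)$. Let $u_i$ consist
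of the signs $\sign(a_{ik})$ followed by $K_i$ zeros, and set
\[
B=\begin{bmatrix}B_1&GB_2\end{bmatrix},\qquad
u=\begin{bmatrix}u_1\\u_2\end{bmatrix}.
\]
We start with the usual duality argument.

\begin{prop}\label{prop:dual}
Suppose that $B$ is injective and $B^*p=u$. Put $p_1=p$ and $p_2=G^*p$. If
$|p_i(\tau)|<1$ for all $\tau\notin\Upsilon_i$ and $i=1,2$, then
$(x_1^\star,x_2^\star)$ is the unique solution of \eqref{program}.
\end{prop}
\begin{proof}
We have $B_i^*p_i=u_i$, so $p_i(\tau_{ik})=\sign(a_{ik})$. Let $(x_1,x_2)$ be
feasible, with decompositions $x_i=\sum_l b_{il}\,c(\theta_{il})$,
$b_{il}\neq0$, that attain the atomic norms. Then
\[
\sum_{i,k}|a_{ik}|=y^*p=\sum_{i,l}\bar b_{il}\,p_i(\theta_{il})
\le\sum_{i,l}|b_{il}|=\|x_1\|_{\cA}+\|x_2\|_{\cA}.
\]
The objective at $(x_1^\star,x_2^\star)$ is at most the left side, so this
pair is optimal. Any optimal pair gives equality, which forces
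$\theta_{il}\in\Upsilon_i$. Since $B$ is injective, $y$ then determines the
amplitudes.
\end{proof}

\subsection{Construction of the Certificate}
Let $W=\diag(w_n)$ hold the Hann weights
$w_n=\frac1{2M}\cos^2\frac{\pi n}{4M}$, $|n|\le 2M$. Define
\[
D_i=B_i^*WB_i,\qquad
\omega_i(\tau)=\min\big\{1,\ (4M\dist(\tau,\Upsilon_i))^2\big\}.
\]
The next statement concerns one channel and involves no randomness. Its proof
is in Section~\ref{sec:single}.

\begin{prop}\label{prop:single}
If $\Delta\ge1/M$, then $\frac14I\preceq D_i\preceq2I$. For any signs, the
vector $q_i=WB_iD_i^{-1}u_i$ satisfies $B_i^*q_i=u_i$ and
$|q_i(\tau)|\le1-\omega_i(\tau)/38$ for all $\tau$.
\end{prop}

(If a channel is empty, take $q_i=0$ and $\omega_i=1$.) We use the same
formula for both channels together. Since $G$ is unitary and commutes with
$W$,
\[
B^*WB=D+E,\qquad
D=\begin{bmatrix}D_1&0\\0&D_2\end{bmatrix},\qquad
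E=\begin{bmatrix}0&B_1^*WGB_2\\B_2^*G^*WB_1&0\end{bmatrix}.
\]
Suppose that $\|E\|\le1/8$. Then $D+E\succeq\frac18I$, so $B$ is injective,
and
\[
p=WB(D+E)^{-1}u
\]
satisfies $B^*p=u$. The identity $(D+E)^{-1}=D^{-1}-(D+E)^{-1}ED^{-1}$ gives
$p=q_1+Gq_2+Lu$, where
\[
L=-W^{1/2}\cdot W^{1/2}B(D+E)^{-1}\cdot ED^{-1}.
\]
The matrix $L$ does not depend on the signs. Its middle factor has Gram
matrix $(D+E)^{-1}\preceq8I$, so
\begin{equation}\label{Lbound}
\|L\|\le(2M)^{-1/2}\cdot\sqrt8\cdot4\|E\|=8\|E\|/\sqrt M .
\end{equation}
The perturbations $r_i=p_i-q_i$ satisfy $B_i^*r_i=0$, and
\begin{equation}\label{split}
r_1=Gq_2+Lu,\qquad r_2=G^*q_1+G^*Lu .
\end{equation}

\subsection{Validation of the Certificate}
The condition $B_i^*r_i=0$ says that $r_i$ has a double zero at every point
of $\Upsilon_i$. Because of this, a bound on the grid
$\Gamma=\{l/(16M):0\le l<16M\}$ keeps $r_i$ inside the margin left by $q_i$.

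\begin{prop}\label{prop:grid}
If $B_i^*r=0$ and $|r(\tau)|\le1/400$ on $\Gamma$, then
$|r(\tau)|\le\omega_i(\tau)/40$ for all $\tau$.
\end{prop}
\begin{proof}
Every point is within $1/(32M)$ of $\Gamma$. Bernstein's inequality gives
$\sup|r|\le\frac1{400}+\frac\pi8\sup|r|$, and hence $\sup|r|\le\frac1{200}$.
Applied twice more, it gives $\sup|r''|\le(4\pi M)^2/200$. Taylor's formula
at the nearest source now yields
$|r(\tau)|\le\frac{\pi^2}{400}(4M\dist(\tau,\Upsilon_i))^2$. The two bounds
on $|r|$ prove the claim, since $\pi^2<10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $\rho=\sqrt{M/K}\ge\sqrt C\log(2K/\eta)$, and take $C$ large enough that
$\rho\ge64$.

We first bound $E$. Let $b_{in}^*$ be the $n$th row of $B_i$, so that
$\|b_{in}\|^2\le(1+\pi^2)K_i\le11K$. Then $\|E\|=\|\sum_n g_nX_n\|$ with
$X_n=w_nb_{1n}b_{2n}^*$, and
\[
\sum_nX_nX_n^*=\sum_n w_n^2\|b_{2n}\|^2\,b_{1n}b_{1n}^*
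\preceq\frac{11K}{2M}D_1\preceq\frac{11}{\rho^2}I .
\]
The same bound holds for $\sum X_n^*X_n$. By \eqref{hoeffding}, the event
$\mathcal E=\{\|E\|\le\rho^{-1/2}\}$ fails with probability at most
$2Ke^{-\rho/88}$. This event depends only on $G$, and on it $\|E\|\le1/8$.

Now fix $\tau\in\Gamma$. Each of the four terms in \eqref{split}, evaluated
at $\tau$, is a scalar sum of the form in \eqref{hoeffding} with
$\sigma^2=320/\rho$.
\begin{itemize}
\item The terms $(Gq_2)(\tau)$ and $(G^*q_1)(\tau)$ are sums over the phases
$g_n$ and $\bar g_n$. Condition on the signs. The coefficient vectors are
then fixed, with squared norms
$\|q_i\|^2\le\frac1{2M}u_i^*D_i^{-1}u_i\le2/\rho^2$.
\item The terms $(Lu)(\tau)$ and $(G^*Lu)(\tau)$ are sums over the signs.
Condition on a $G$ for which $\mathcal E$ holds. The coefficient vectors are
then fixed, and by \eqref{Lbound} their squared norms are at most
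$\|c(\tau)\|^2\|L\|^2\le5M\cdot64/(\rho M)=320/\rho$.
\end{itemize}
So each term exceeds $1/800$ in modulus with conditional probability at most
$2e^{-c_0\rho}$, where $c_0^{-1}=8\cdot320\cdot800^2$. Take a union bound
over the four terms and the $16M$ grid points. Both $\mathcal E$ and the
bounds $|r_1|,|r_2|\le1/400$ on $\Gamma$ hold, except with probability at
most
\[
2Ke^{-\rho/88}+128Me^{-c_0\rho}\le130K\rho^2e^{-c_0\rho}
\le Ke^{-c_0\rho/2}\le\eta .
\]
The last two inequalities hold when the numerical constant $C$ is large
enough. On this event, Propositions~\ref{prop:single} and~\ref{prop:grid}
give
\[
|p_i(\tau)|\le|q_i(\tau)|+|r_i(\tau)|
\le1-\frac{\omega_i(\tau)}{38}+\frac{\omega_i(\tau)}{40}<1
\qquad(\tau\notin\Upsilon_i),
\]
and Proposition~\ref{prop:dual} applies.
\end{proof}

\subsection{The Single-Channel Certificate}\label{sec:single}
It remains to prove Proposition~\ref{prop:single}. In the variable
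$t=4M\tau$, the sources form the periodic set $S=4M(\Upsilon_i+\mathbb Z)$,
whose points are at least $4$ apart.

\noindent\textbf{The kernel:} By direct integration and Euler's product for
the sine,
\[
\kappa(t):=\int_{-1/2}^{1/2}2\cos^2(\pi\xi)\,e^{j2\pi\xi t}\,d\xi
=\frac{\sin\pi t}{\pi t(1-t^2)}=\prod_{n\ge2}\Big(1-\frac{t^2}{n^2}\Big).
\]
Thus $\kappa$ is even, $\kappa(0)=1$, $\kappa(1)=\frac12$, and
$\lambda:=-\kappa''(0)=\pi^2/3-2\in(1.28,1.29)$. For all real $t$,
\begin{equation}\label{peak}
|\kappa(t)|\le1-\tfrac12\min\{1,t^2\},\qquad
|\kappa'(t)|\le\sqrt\lambda,\qquad|\kappa''(t)|\le\lambda,\qquad
|\kappa'''(t)|\le\pi\lambda .
\end{equation}
The derivative bounds hold because the integral averages over a probability
density under which $2\pi\xi$ has second moment $\lambda$ and modulus at most
$\pi$. For the first bound, each factor of the product is a nonnegative,
decreasing, convex function of $t^2\in[0,4]$, and so $\kappa$ is too. This
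settles $|t|\le2$, and the closed form settles $|t|\ge2$.

\noindent\textbf{The tail:} For $t>1$ we have $\kappa(t)=-h(t)\sin\pi t$,
where
\[
h(t)=\frac1{\pi(t-1)t(t+1)}
=\frac1{2\pi}\Big(\frac1{t-1}-\frac2t+\frac1{t+1}\Big).
\]
The ratio $(-1)^lh^{(l)}/h$ is a polynomial with positive coefficients in
$\frac1{t-1},\frac1t,\frac1{t+1}$. Hence these ratios decrease, and $h$ is
decreasing and convex. At $t=3$ the ratios equal
$12\,l!\,(2^{-l-1}-2\cdot3^{-l-1}+4^{-l-1})$, which is at most $1.1$, $1.6$,
$3.1$ for $l=1,2,3$. For $t\ge3$, Leibniz's rule then bounds
$|\kappa^{(l)}|/h$ by $4.3$, $18.4$, $82$. So with $\gamma=9/2$,
\begin{equation}\label{tail}
|\kappa^{(l)}(t)|\le\gamma^lh(|t|)\qquad(|t|\ge3,\ 0\le l\le3).
\end{equation}
In the same way $|\kappa'(t)|\le(\pi+\frac{11}6)h(|t|)\le5h(|t|)$ for
$|t|\ge2$. For $|t|\le1$, convexity and the alternating harmonic series give
\begin{equation}\label{sum}
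\sum_{n\ge1}\big(h(4n-t)+h(4n+t)\big)\le h(3)+h(5)+h(7)+\cdots
=\frac{3/4-\log2}{\pi}<\frac1{55}.
\end{equation}

\noindent\textbf{Invertibility:} Poisson summation gives
$\sum_nw_ne^{j2\pi n\tau}=\sum_{m\in\mathbb Z}\kappa(4M(\tau+m))$. Let
$v=(\alpha,\beta)\in\mathbb C^{2K_i}$, and index $\alpha$ and $\beta$
periodically by $S$. Then
\[
F(t):=(WB_iv)\Big(\frac t{4M}\Big)
=\sum_{s\in S}\big(\alpha_s\kappa(t-s)-\beta_s\kappa'(t-s)\big).
\]
Let $R_s$ be this sum with the term for $s$ removed. The entries of $D_iv$
are
\begin{equation}\label{entries}
F(s)=\alpha_s+R_s(s),\qquad F'(s)=\lambda\beta_s+R_s'(s).
\end{equation}
Define the norm $N(v)=\max_s(|\alpha_s|+\gamma|\beta_s|)$, and put
$\epsilon=N(v)/55$. The $n$th neighbor of $s$ on either side is at distance
at least $4n$ from $s$. So \eqref{tail} and \eqref{sum} give
\begin{equation}\label{rest}
|R_s^{(l)}(t)|\le\gamma^l\epsilon\qquad(|t-s|\le1,\ l=0,1,2).
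\end{equation}
By \eqref{entries} and \eqref{rest},
\[
N(D_iv-v)\le\Big(\lambda-1+\frac{1+\gamma^2}{55}\Big)N(v)\le\tfrac34N(v).
\]
Taking $v$ to be an eigenvector shows that the Hermitian matrix $D_i$ has its
spectrum in $[\frac14,\frac74]$.

\noindent\textbf{The margin:} Now take $v=D_i^{-1}u_i$. Then
$F(4M\tau)=q_i(\tau)$, and $|F(s)|=1$, $F'(s)=0$ for $s\in S$. By
\eqref{entries} and \eqref{rest},
\[
|\alpha_s-F(s)|\le\epsilon,\qquad\lambda|\beta_s|\le\gamma\epsilon .
\]
Hence $55\epsilon=N(v)\le1+(1+\gamma^2/\lambda)\epsilon\le1+17\epsilon$, that
is, $\epsilon\le1/38$. In particular $|\alpha_s|\le1.03$ and
$|\beta_s|\le0.1$.

Fix $t$, and let $s$ be a nearest point of $S$. Suppose first that
$|t-s|\le1$. The function
\[
F(t)-F(s)\kappa(t-s)=(\alpha_s-F(s))\kappa(t-s)-\beta_s\kappa'(t-s)+R_s(t)
\]
has a double zero at $s$. By \eqref{peak} and \eqref{rest}, its second
derivative on $[s-1,s+1]$ has modulus at most
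$(\lambda+\pi\gamma+\gamma^2)\epsilon\le36/38$. Therefore
\[
|F(t)|\le1-\tfrac12(t-s)^2+\tfrac{18}{38}(t-s)^2=1-\tfrac1{38}(t-s)^2 .
\]

Suppose instead that $|t-s|>1$. By \eqref{peak}, the term for $s$ has modulus
at most $1.03/2+0.1\sqrt\lambda<0.7$. On each side of $t$, the other points
of $S$ lie at distances at least $2,6,10,\dots$. Since
$2h(4n+2)\le h(4n-1)+h(4n+1)$, the bound \eqref{sum} gives
\[
|R_s(t)|\le(1.03+5\cdot0.1)\Big(2h(2)+\frac1{55}\Big)<0.2 .
\]
So $|F(t)|<0.9<1-\frac1{38}$. This proves Proposition~\ref{prop:single}.
\hfill$\square$

\section{Conclusions}\label{sec:conclusion}
The demixing guarantee of Li and Chi follows from one spectral norm bound and
four scalar Hoeffding bounds at each grid point. Exact interpolation makes
the interference vanish quadratically at the sources, and the single-channel
certificate has a quadratic margin there to absorb it.
Proposition~\ref{prop:grid} does not depend on the demixing model, so it may
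also shorten other analyses that perturb a trigonometric certificate while
keeping its values and slopes at the sources.

\end{document}
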